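\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\bg{\mathbf{g}}
\def\bc{\mathbf{c}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\TV{\mathrm{TV}}

\begin{document}

\title{Optimal memory estimation for fractional stable motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameters of the linear fractional stable motion are usually estimated from $n$ equispaced observations at the rate $n^{-1/2}$. Whether this is optimal has remained open. We determine the minimax rates for every stability index $\alpha\in(0,2)$ and every Hurst index $H\in(0,1)$. The rate for the memory parameter $d=H-1/\alpha$ is $n^{-1/\alpha}$. It is attained, without knowledge of $\alpha$, by a log-regression of a local scalogram placed at the largest increment, and we give the limit law of this estimator. The rate for $\alpha$, and for $H$ when $\alpha$ is unknown, is $n^{-1/2}$. When $d$ varies over time with H\"older smoothness $s$, the pointwise minimax rate is $n^{-s/(\alpha s+1)}$.
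\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Series that combine strong dependence with very large fluctuations are met in teletraffic, hydrology, space physics and finance. The reference model for them is the linear fractional stable motion (LFSM), see \cite{ST94}. It is obtained from the moving average representation of fractional Brownian motion by replacing the Gaussian noise with an $\alpha$-stable L\'evy noise, $0<\alpha<2$. The process is self-similar with index $H\in(0,1)$, and its kernel is a power function with exponent $d=H-1/\alpha$. We call $d$ the memory parameter, since it plays the part of the order of differencing in a fractional ARIMA model.

Inference for the LFSM has been studied for more than twenty years. Wavelet estimators are analyzed in \cite{SPT02,PTA07}, and variations of negative power in \cite{DI17}. Empirical characteristic functions give joint estimators of all the parameters in \cite{MOP20,LP20}, and for sums of several such motions in \cite{MP23}. These methods average a fixed function of filtered data. Their best rate is $n^{-1/2}$, up to logarithmic factors in high-frequency sampling. This is the optimal order in the two neighboring models for which a likelihood theory exists, namely fractional Brownian motion \cite{D89,BF18} and the stable L\'evy process \cite{BM18}. The LFSM has no tractable likelihood, and we know of no lower bound for it. The optimal rates have thus remained unknown.

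Results in discrete time give a reason to doubt the rate $n^{-1/2}$. The coefficients of an autoregression with stable innovations can be estimated at the rate $n^{-1/\alpha}$, while the parameters of the noise keep the rate $n^{-1/2}$ \cite{DKL92,ACD09}. The Whittle estimator of a stable fractional ARIMA model converges at the rate $(n/\log n)^{-1/\alpha}$ \cite{KT96}. These are the closest precedents of our results. Their methods need a series obtained by filtering one i.i.d.\ sequence. In a sampled continuous-time model, the response to a jump of the noise depends on where the jump falls between two sampling times. Sample autocorrelations can then have random limits \cite{RSX99}, and the Whittle estimator can be inconsistent \cite{FM22}.

We get around this difficulty with an estimator similar in form to the one that Roueff and von Sachs \cite{RvS11} developed for locally stationary long memory processes with finite fourth moments. They localize the scalogram in time, compare it with the scalogram of a \emph{tangent} process which obeys a known scaling law, and regress its logarithm across scales. Our method can be described by the same three steps, but we let the data choose the location: all the weight is put at the largest increment. At such a point the tangent object is no longer a stationary process. It is a single power function, whose exponent is $d$ and whose amplitude is of order $n^{1/\alpha}$. The rest of the process is only of order one there. The unknown position of the jump becomes one more parameter in the regression.

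That the extremes of a stable moving average reproduce its kernel goes back to \cite{R78}. The role of the jumps and of their fractional positions in power variations was identified in \cite{BLP17}. Regression across scales at a large wavelet coefficient is the principle of singularity detection in \cite{MH92}, and maxima of wavelet coefficients of the LFSM are used for consistent estimation in \cite{AH12}. What we add on this side is an estimator whose error has the order $n^{-1/\alpha}$. The matching lower bounds need a different argument. We use the classical representation of a symmetric stable vector as a mixture of Gaussian vectors \cite{ST94}. We then bound the expected inverse of the random covariance matrix, uniformly in $n$, by retaining one jump between each pair of consecutive sampling times.

The paper is organized as follows. Section~\ref{sec:2} introduces a model that contains the LFSM and allows $d$ to vary over time. Section~\ref{sec:3} defines the local scalogram, the tangent scalogram and the estimators. In Section~\ref{sec:4} we first compare the two scalograms (Proposition~\ref{prop:tangent}). We deduce rates of convergence (Theorem~\ref{theo:upper}) and a limit law (Theorem~\ref{theo:limit}). A bound in total variation (Proposition~\ref{prop:tv}) then shows that the rates are optimal (Theorem~\ref{theo:lower} and Corollary~\ref{cor:minimax}). Section~\ref{sec:5} concludes. The proofs and the technical lemmas are in two appendices.

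\section{Model and examples}\label{sec:2}

Let $L$ be a symmetric $\alpha$-stable L\'evy process on $\R$, normalized by
\[
\E\exp\Big(\rmi\int f\,\rmd L\Big)=\exp\Big(-\int|f|^\alpha\Big),\qquad f\in L^\alpha(\R).
\]
Its jumps $(x,y)$, with time $x$ and size $y$, form a Poisson process $\cN$ with intensity $\rmd x\,\Lambda(\rmd y)$. The measure $\Lambda$ is symmetric, and $\Lambda(|y|>z)=C_\alpha z^{-\alpha}$ with $C_\alpha=\frac2\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2$. For any real $d$, we put $t_+^d=t^d$ if $t>0$ and $t_+^d=0$ otherwise, and
\[
g_d(t)=t_+^d-(t-1)_+^d .
\]
We observe $X_0=0,X_1,\dots,X_n$, with increments
\begin{equation}\label{eq:model}
Y_k=X_k-X_{k-1}=\int_\R\sigma(x/n)\,\Delta^{H(x/n)}\,g_{d(x/n)}(k-x)\,\rmd L(x)+\zeta_k .
\end{equation}
Here $\Delta\in[1/n,1]$ is the sampling step, $\sigma$ and $H$ are functions on $\R$, $d=H-1/\alpha$, and $(\zeta_k)$ is a nuisance sequence. Fix $K>2$ and $s>0$, and put $\ell=\lceil s\rceil-1$.

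\begin{assumption}\label{ass:model}
\begin{enumerate}[(i)]
\item We have $1/K\le\alpha\le2-1/K$ and $1/K\le H\le1-1/K$. The function $\sigma$ is measurable and $1/K\le\sigma\le K$.
\item The derivatives of $H$ of orders $1,\dots,\ell$ are bounded by $K$, and $|H^{(\ell)}(u)-H^{(\ell)}(u')|\le K|u-u'|^{s-\ell}$ for all $u,u'$.
\item The sequence $(\zeta_k)$ is independent of $L$, and $\E\zeta_k^2\le K\Delta^{2H(k/n)}$.
\end{enumerate}
\end{assumption}

We write $\cP(s,K)$ for the class of models satisfying Assumption~\ref{ass:model}. The subclass in which $H$ is constant is $\cP_c(K)$. The subclass in which, moreover, $\sigma$ is constant and $\zeta=0$ is $\cP_0(K)$. In all these models $-K\le d<1/2$.

\begin{example}[LFSM]
The standard LFSM is
\begin{equation}\label{eq:lfsm}
Z(t)=\int_\R\{(t-x)_+^d-(-x)_+^d\}\,\rmd L(x),\qquad t\in\R .
\end{equation}
By self-similarity, $(\sigma Z(k\Delta))_{0\le k\le n}$ has the law of a model in $\cP_0(K)$, and every model of this class arises in this way. The choices $\Delta=1$ and $\Delta=1/n$ are the low-frequency and high-frequency schemes. Any $(\alpha,H)\in(0,2)\times(0,1)$ is covered by taking $K$ large.
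\end{example}

\begin{example}[Contaminated LFSM]
Take $\Delta=1$. The class $\cP_c(K)$ allows a scale $\sigma$ with no smoothness. It also allows an added trend with bounded increments, measurement errors with bounded variance, and an added fractional Brownian motion of any index, all independent of $L$.
\end{example}

\begin{example}[Time-varying memory]\label{ex:multi}
For $\Delta=1$, (\ref{eq:model}) is an infinite variance analogue of the locally stationary models of \cite{D97,RvS11}. For $\Delta=1/n$ and $\zeta=0$, it describes observations at the times $k/n$ of
\[
X(t)=\int_\R\sigma(x)\{(t-x)_+^{d(x)}-(-x)_+^{d(x)}\}\,\rmd L(x).
\]
This is the stable version of the multifractional processes of \cite{AEH18,LMS21}, whose exponent is evaluated at the integration variable.
\end{example}

\section{Estimation method based on a local scalogram}\label{sec:3}

\subsection{Local scalogram and tangent scalogram}

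We use the simplest detail coefficients with one vanishing moment, $W_{j,k}=X_{k+2^j}-X_k$. Following \cite{RvS11}, a local scalogram is a weighted mean of the $W_{j,k}^2$ over the positions $k$. Our weights are a point mass.

A \emph{window} is a set $I\subset\{1,\dots,n\}$ of $N$ consecutive integers. Let $\hat k$ be the smallest maximizer of $|Y_k|$ over $I$. The \emph{local scalogram} of the window is
\begin{equation}\label{eq:scalo}
S_j=W_{j,\hat k-2}^2,\qquad j=2,3,4 .
\end{equation}
Suppose that $L$ has a jump $(x,y)$ with $\hat k-2<x<\hat k$. Its contribution to $X_k-X_{\hat k-2}$ is $J(k-x)_+^{d(x/n)}$, where $J=y\,\sigma(x/n)\Delta^{H(x/n)}$. The scalogram of this function is the \emph{tangent scalogram}
\begin{equation}\label{eq:tangent}
\widetilde S_j=J^2(2^j-\tau)^{2d(x/n)},\qquad \tau=x-\hat k+2\in(0,2).
\end{equation}
It cannot be computed from the data. Its logarithm is exactly linear in $\log(2^j-\tau)$.

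\subsection{Estimators of the memory parameter}

Relation (\ref{eq:tangent}) suggests a log-regression with a fitted origin. Let $(\hat c,\hat d,\hat\tau)$ minimize
\begin{equation}\label{eq:reg}
\sum_{j=2}^4\Big\{\tfrac12\log S_j-c-d\log(2^j-\tau)\Big\}^2
\quad\text{over }(c,d,\tau)\in\R^2\times[0,2],
\end{equation}
taking the smallest $\hat\tau$ in case of ties. For fixed $\tau$ this is a linear regression, so a minimizer exists. We denote by $\hat d_n$ the value of $\hat d$ for the window $I=\{1,\dots,n\}$. It has no tuning parameter and does not use $\alpha$, $\sigma$ or $\Delta$. Throughout, an estimator is set to zero when its defining formula has no meaning.

To estimate $d(u)$ at a point $u\in[0,1]$, choose an interval of length $b$ in $[0,1]$ containing $u$. Cut it into $2\ell+1$ equal pieces and keep every other piece, starting with the first. Call these pieces $U_0,\dots,U_\ell$. Apply (\ref{eq:reg}) to each window $I_i=\{k\ge1:k/n\in U_i\}$, which gives $\hat k_i,\hat d_{(i)},\hat\tau_i$, and put
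\[
\hat u_i=(\hat k_i-2+\hat\tau_i)/n .
\]
The estimator $\hat d_{n,b}(u)$ is the value at $u$ of the polynomial of degree at most $\ell$ through the points $(\hat u_i,\hat d_{(i)})$, $0\le i\le\ell$.

\subsection{An estimator of the stability index}

For completeness we include an estimator of $\alpha$ of the kind studied in \cite{MOP20}. Let $r=\lceil2K\rceil+1$, and let $D_k=\sum_{i=0}^r(-1)^i\binom ri X_{k-i}$ for $r\le k\le n$. Let $\hat\varphi(\theta)$ be the empirical mean of $\cos(\theta D_k)$. Let $\hat\theta\in2^{\Z}$ be such that $\hat\theta$ times the empirical median of the $|D_k|$ lies in $[1,2)$. We set
\[
\hat\alpha_n=\log_2\frac{\log\hat\varphi(2\hat\theta)}{\log\hat\varphi(\hat\theta)},\qquad
\hat H_n=\hat d_n+1/\hat\alpha_n .
\]

\section{Asymptotic properties}\label{sec:4}

We say that $\xi_n=O_P(r_n)$ \emph{uniformly} over a class if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup\P(|\xi_n|>Mr_n)=0 ,
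\]
where the supremum runs over the class and over $\Delta\in[1/n,1]$. The rate $r_n$ may depend on $\alpha$.

\subsection{Asymptotic properties of the local scalogram}

We consider windows on which the factor $\Delta^{H}$ varies little:
\begin{equation}\label{eq:flat}
|H(k/n)-H(k'/n)|\,\log(1/\Delta)\le1,\qquad k,k'\in I .
\end{equation}
This is automatic when $H$ is constant or $\Delta=1$.

\begin{prop}\label{prop:tangent}
For every $\delta>0$ there are $M_0$ and $N_0$, depending only on $(s,K,\delta)$, with the following property. Take any model in $\cP(s,K)$ and any window of size $N\ge N_0$ satisfying (\ref{eq:flat}). With probability at least $1-\delta$, the local scalogram is well defined and $L$ has a jump $(x^*,y^*)$ with $\hat k-2<x^*<\hat k$ whose tangent scalogram satisfies
\[
\max_{j=2,3,4}|\log S_j-\log\widetilde S_j|\le M_0N^{-1/\alpha}.
\]
\end{prop}

\subsection{Asymptotic properties of the estimators}

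\begin{theo}\label{theo:upper}
\begin{enumerate}[(i)]
\item Uniformly over $\cP_c(K)$, $\hat d_n-d=O_P(n^{-1/\alpha})$.
\item Uniformly over $\cP_0(K)$, $|\hat\alpha_n-\alpha|+|\hat H_n-H|=O_P(n^{-1/2})$.
\item Let $u\in[0,1]$, and let $b=b_n$ satisfy $nb\to\infty$ and $b^{s\wedge1}\log n\to0$. Uniformly over $\cP(s,K)$,
\[
\hat d_{n,b}(u)-d(u)=O_P\big((nb)^{-1/\alpha}+b^s\big).
\]
\end{enumerate}
\end{theo}

The two terms in (iii) balance at $b=n^{-1/(\alpha s+1)}$, which gives the rate $n^{-s/(\alpha s+1)}$. For $\alpha=3/2$ the rate in (i) is $n^{-2/3}$, and for $\alpha=1$ it is $n^{-1}$. As $\alpha\to2$, the exponents in (i) and (iii) tend to the Gaussian values $1/2$ and $s/(2s+1)$; see \cite{SH20} for the latter. By (i), two sampled LFSMs whose memory parameters differ by $n^{-1/2}$ are asymptotically singular. Hence the local asymptotic normality at rate $n^{-1/2}$ of the Gaussian model does not extend to any $\alpha<2$.

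We now describe the limit law of $\hat d_n$. For $0<v\le1$, put
\begin{equation}\label{eq:mu}
\mu_d(v)=\max\{|g_d(v)|,|g_d(v+1)|\},\qquad \bar\mu=\int_0^1\mu_d(v)^\alpha\,\rmd v .
\end{equation}
Let $\tau_v=2-v$ if the maximum is attained by the first term, and $\tau_v=1-v$ otherwise. Define regression weights $w_j(\tau)$, $j=2,3,4$, by
\begin{equation}\label{eq:w}
\sum_jw_j(\tau)=0,\qquad\sum_jw_j(\tau)\log(2^j-\tau)=1,\qquad\sum_j\frac{w_j(\tau)}{2^j-\tau}=0 .
\end{equation}
The first two constraints are those of an ordinary log-regression. The third one accounts for the fitted origin. The system has a unique solution by Lemma~\ref{lem:reg}.

\begin{theo}\label{theo:limit}
For an LFSM with fixed $\alpha$ and $d\neq0$,
\[
n^{1/\alpha}(\hat d_n-d)\Rightarrow
\Big(\frac{\mathcal E}{C_\alpha\bar\mu}\Big)^{1/\alpha}\mu_d(V)
\sum_{j=2}^4\frac{w_j(\tau_V)\,Z(2^j)}{(2^j-\tau_V)^d}.
\]
Here $\mathcal E$ is standard exponential, $V$ has density $\mu_d^\alpha/\bar\mu$ on $(0,1)$, $Z$ is the process (\ref{eq:lfsm}), and the three are independent.
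\end{theo}

\subsection{Lower bounds}

The lower bounds follow from a comparison in total variation. It treats changes of the amplitude, of the memory and of the stability index together.

\begin{prop}\label{prop:tv}
Fix $\alpha\in(0,2)$ and $H\in(0,1)$, and put $d=H-1/\alpha$. Let $P$ be the law of $(\int g_d(k-x)\,\rmd L(x))_{1\le k\le n}$. There are $\epsilon_0>0$ and $C$, depending only on $(\alpha,H)$, such that the following holds for all $n$.
\begin{enumerate}[(i)]
\item Let $\rho$ and $d'$ be measurable functions with $|\rho-1|\le\epsilon_1\le\epsilon_0$ and $|d'-d|\le\epsilon_2\le\epsilon_0$. Suppose that $\rho=1$ and $d'=d$ outside an interval of length $N\in[1,\infty]$. Then the law $P'$ of $(\int\rho(x)g_{d'(x)}(k-x)\,\rmd L(x))_{1\le k\le n}$ satisfies
\[
\TV(P,P')^2\le C\,(N\wedge n)\,(\epsilon_1^2+\epsilon_2^\alpha).
\]
\item Let $|\alpha'-\alpha|\le\epsilon_0$, and define $P'$ as $P$, with the same $d$ but with an $\alpha'$-stable noise. Then $\TV(P,P')^2\le Cn(\alpha'-\alpha)^2$.
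\end{enumerate}
\end{prop}

\begin{theo}\label{theo:lower}
Let $P_0\in\cP_0(K)$ have parameters $(\alpha,H,\sigma)$ in the interior of the ranges of Assumption~\ref{ass:model}. Fix $s>0$ and $u\in[0,1]$. There is $c>0$ such that, for all large $n$ and all $\Delta\in[1/n,1]$, the following holds. In each of the cases below there is a model $P_1$ such that every estimator $\tilde\vartheta$ satisfies
\[
\max_{i=0,1}P_i\big(|\tilde\vartheta-\vartheta(P_i)|\ge c\,r_n\big)\ge1/3 .
\]
\begin{enumerate}[(i)]
\item $\vartheta=d$ or $H$, $r_n=n^{-1/\alpha}$, and $P_1\in\cP_0(K)$ has the same $\alpha$ and $\sigma$ as $P_0$.
\item $\vartheta=\alpha$ or $H$, $r_n=n^{-1/2}$, and $P_1\in\cP_0(K)$ has the same $d$ as $P_0$.
\item $\vartheta=d(u)$, $r_n=n^{-s/(\alpha s+1)}$, and $P_1\in\cP(s,K)$ has $\zeta=0$ and the same $\alpha$ and $\sigma$ as $P_0$.
\end{enumerate}
In each case the parameters of $P_1$ tend to those of $P_0$ as $n\to\infty$.
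\end{theo}

Theorems~\ref{theo:upper} and~\ref{theo:lower} together give the result announced in the introduction.

\begin{cor}\label{cor:minimax}
For the LFSM, in low-frequency as well as in high-frequency sampling, the minimax rates in probability are:
\begin{enumerate}[(i)]
\item $n^{-1/\alpha}$ for $d$, whether or not $\alpha$ and $\sigma$ are known;
\item $n^{-1/\alpha}$ for $H$ when $\alpha$ is known;
\item $n^{-1/2}$ for $\alpha$ and for $H$ when all three parameters are unknown.
\end{enumerate}
For given $\alpha$, the minimax rate for $d(u)$ over $\cP(s,K)$ is $n^{-s/(\alpha s+1)}$.
\end{cor}

\section{Conclusion}\label{sec:5}

We have determined the optimal rates for the memory, stability and Hurst parameters of the LFSM. The rate $n^{-1/2}$ of the existing estimators is optimal for the pair $(\alpha,H)$, but not for the combination $H-1/\alpha$. This combination governs the shape of the kernel, which one large jump reveals with relative error $n^{-1/\alpha}$. The lower bound shows that the rest of the sample can improve the constant but not the rate.

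We do not claim that $\hat d_n$ has the best constant, and we have not studied its behavior in finite samples. For $\alpha$ close to $2$ the gain in rate is small, and a practical procedure should pool several jumps. The optimal bandwidth in Theorem~\ref{theo:upper}(iii) depends on $\alpha$ and $s$. Skewed noise and non-causal kernels are not covered. Neither is the multifractional model of \cite{ST04,AH15}, which differs from Example~\ref{ex:multi} in that its exponent is evaluated at the observation time.

\appendix

\section{Postponed proofs}

We use two standard facts. The first is the Mecke formula \cite[Theorem~4.1]{LP18}: if $\Pi$ is a Poisson process with diffuse $\sigma$-finite intensity $\nu$ and $F\ge0$ is measurable, then
\[
\E\sum_{p\in\Pi}F(p,\Pi)=\int\E F(p,\Pi\cup\{p\})\,\nu(\rmd p).
\]
The second concerns the representation $\int f\,\rmd L=\int yf(x)\,\rmd\cN$, understood as a limit of symmetric truncations. If the set $B$ is symmetric in $y$, then
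\begin{equation}\label{eq:tail}
\P\Big(\Big|\int_Byf(x)\,\rmd\cN\Big|>z\Big)\le\int_B\Big(1\wedge\frac{y^2f(x)^2}{z^2}\Big)\rmd x\,\Lambda(\rmd y).
\end{equation}
To see this, bound the probability that $B$ contains a jump with $|yf(x)|>z$ by the intensity of such jumps, and apply Chebyshev's inequality to the others.

For $x\in\R$ we write $k(x)=\lfloor x\rfloor+1$ and $v(x)=k(x)-x\in(0,1]$.

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
The constants $C$ and $c_1$ depend only on $(s,K)$. Put $k_I=\min I$ and divide the data by $\Delta^{H(k_I/n)}$. For $k\in I$ we then have $Y_k=\int G_k\,\rmd L+\zeta_k$, where
\[
G_k(x)=A(x)\,g_{d(x/n)}(k-x),\qquad A(x)=\sigma(x/n)\Delta^{H(x/n)-H(k_I/n)} .
\]
By (\ref{eq:flat}) and the H\"older condition, $\E\zeta_k^2\le C$, and $A(x)\ge c_1$ for $\min I\le x\le\max I$, with some $c_1\in(0,1)$.

\smallskip
\emph{Step 1: an envelope.} Let $k\in I$, $t=k-x>0$ and $e=d(x/n)-d(k/n)$. Then $A(x)\le C\Delta^e$ and $|e|\le K(t/n)^{s\wedge1}$. If $t<2$ or $e\ge0$, then $\Delta^e\le C$. If $t\ge2$ and $e<0$, then
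\[
\Delta^et^{d(x/n)}\le(n/t)^{|e|}\,t^{d(k/n)}\le Ct^{d(k/n)},
\]
because $(t/n)^{s\wedge1}\log(n/t)$ is bounded above. Moreover $|g_d(t)|\le Ct^{d-1}$ for $t\ge2$. With $\epsilon=K^{-2}$, we have $\alpha d\ge\epsilon-1$ and $\alpha(d-1)\le-1-\epsilon$ everywhere. Hence $|G_k(x)|^\alpha\le\bar G(k-x)$, where $\bar G$ is the integrable function
\[
\bar G(t)=C\,(t^{\epsilon-1}+|t-1|^{\epsilon-1})\,\mathbf 1_{(0,2)}(t)+C\,t^{-1-\epsilon}\,\mathbf 1_{[2,\infty)}(t).
\]
By (\ref{eq:tail}), it follows that $\P(|Y_k|>M)\le CM^{-\alpha}$ for $M\ge1$.

\smallskip
\emph{Step 2: four events.} Let $\kappa,\eta\in(0,1)$, $R\ge16$, $M\ge1$ and $N\ge R$, and put $z=\kappa N^{1/\alpha}$. Call a jump $(x,y)$ \emph{large} if $\min I-R<x<\max I$ and $|y|>\eta z$. The expected number of large jumps is at most $C(\eta\kappa)^{-2}$. Consider the following events.
\begin{itemize}
\item[$E_1$:] There is a jump with $\min I<x<\max I$ and $|y|>4z/c_1$.
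\item[$E_2$:] For every $k\in I$ with $|Y_k|>z$, there is a large jump with $0<k-x<R$.
\item[$E_3$:] Every large jump satisfies $|Y_k-yG_k(x)|\le M$ for all $k\in I$ with $|k-x|\le R$.
\item[$E_4$:] Every large jump satisfies $\min I+16<x<\max I-16$.
\end{itemize}
The Poisson law gives
\[
\P(E_1^c)\le\exp(-\kappa^{-1/K}/C),\qquad\P(E_4^c)\le CR(\eta\kappa)^{-2}/N .
\]
When a point $(x,y)$ is added to $\cN$, the new value of $Y_k-yG_k(x)$ is the old value of $Y_k$. The Mecke formula therefore gives
\[
\P(E_3^c)\le C(\eta\kappa)^{-2}R\,M^{-1/K}.
\]
For $E_2$, let $B_k=\{(x,y):0<k-x<R,\ |y|>\eta z\}$. If $B_k$ contains no jump, then $Y_k=\int_{B_k^c}yG_k(x)\,\rmd\cN+\zeta_k$. We apply (\ref{eq:tail}) with $z/2$ to the integral and Markov's inequality to $\zeta_k^2$. This bounds $\P(|Y_k|>z,\ \cN(B_k)=0)$ by
\[
Cz^{-\alpha}\Big\{\int_{k-x\ge R}|G_k|^\alpha+\int|G_k|^\alpha\wedge(\eta^{2-\alpha}G_k^2)\Big\}+Cz^{-2}.
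\]
Summing over $k\in I$, we get
\[
\P(E_2^c)\le C\kappa^{-2}\Big\{\int_R^\infty\bar G+\int_0^\infty\bar G\wedge\big(\eta^{1/K}(1+\bar G)^{2K}\big)+N^{-1/(2K)}\Big\}.
\]
The second integral tends to zero with $\eta$, by dominated convergence. We now choose, in this order, $\kappa$ small, $R$ large, $\eta$ small, $M$ large and $N_0$ large. The four events then hold together with probability at least $1-\delta$.

\smallskip
\emph{Step 3: locating the jump.} We work on these events, enlarging $N_0$ when needed. Note that $z\ge\kappa N^{1/2}$. The jump given by $E_1$ is large. By $E_3$, $E_4$ and Lemma~\ref{lem:gap}, it produces an increment of modulus greater than $2z-M\ge z$. Hence $|Y_{\hat k}|>z$, and $E_2$ gives a large jump $(x^*,y^*)$ with $0<\hat k-x^*<R$. Write
\[
k^*=k(x^*),\quad v^*=v(x^*),\quad d^*=d(x^*/n),\quad J=y^*A(x^*).
\]
Then $|J|\ge c_1\eta z$, and $v^*<1$ almost surely. Suppose that $\hat k\ge k^*+2$. By $E_3$ and Lemma~\ref{lem:gap},
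\[
|Y_{\hat k}|\le|J|\{\mu_{d^*}(v^*)-c_R\}+M\le\max(|Y_{k^*}|,|Y_{k^*+1}|)-c_R|J|+2M .
\]
For large $N$ this contradicts the definition of $\hat k$, since $k^*$ and $k^*+1$ belong to $I$. Thus $\hat k\in\{k^*,k^*+1\}$, that is, $\tau^*=x^*-\hat k+2\in(0,2)$.

By $E_4$, the indices $\hat k-1,\dots,\hat k+14$ belong to $I$. Summing the inequalities of $E_3$ over the first $2^j$ of them gives
\[
|W_{j,\hat k-2}-J(2^j-\tau^*)^{d^*}|\le16M,\qquad j=2,3,4 .
\]
Since $|J|(2^j-\tau^*)^{d^*}\ge16^{-K}c_1\eta\kappa N^{1/\alpha}$, the result follows on taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
On the event of Proposition~\ref{prop:tangent}, the criterion (\ref{eq:reg}) is at most $M_0^2N^{-2/\alpha}$ at the point $(\log|J|,d^*,\tau^*)$, hence also at its minimizer. The two vectors of fitted values therefore differ by at most $2M_0N^{-1/\alpha}$. Lemma~\ref{lem:reg} gives
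\begin{equation}\label{eq:onewindow}
|\hat d-d^*|+|d^*|\,|\hat\tau-\tau^*|\le CM_0N^{-1/\alpha}.
\end{equation}
With $I=\{1,\dots,n\}$, this proves (i).

We turn to (iii). For large $n$, each window $I_i$ satisfies (\ref{eq:flat}) and has size of order $nb$. In such a window,
\[
|d(\hat u_i)-d^*|\le K\big(|\hat\tau_i-\tau^*|/n\big)^{s\wedge1}.
\]
If $s\le1$, this is $O(b^s)$. If $s>1$ and $\alpha\ge1$, it is at most $2K/n\le2K(nb)^{-1/\alpha}$. If $s>1$ and $\alpha<1$, then $d^*\le-1/K$, and it is $O_P((nb)^{-1/\alpha})$ by (\ref{eq:onewindow}). In all cases
\[
\hat d_{(i)}=d(\hat u_i)+O_P\big((nb)^{-1/\alpha}+b^s\big).
\]
Each $\hat u_i$ is within $2/n$ of $U_i$. For large $n$ the nodes are thus within $2b$ of $u$ and at least $b/(4\ell+2)$ apart, so the Lagrange weights at $u$ are bounded. Interpolation reproduces the Taylor polynomial of degree $\ell$ of $d$ at $u$, which differs from $d$ by $O(b^s)$ at the nodes. This proves (iii).

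It remains to prove (ii). The estimator $\hat\alpha_n$ is computed from $D_k=\sigma\Delta^H\int f(k-x)\,\rmd L(x)$, where $f(t)=\sum_{i=0}^r(-1)^i\binom ri(t-i)_+^d$. Put $\varsigma=\sigma\Delta^H(\int|f|^\alpha)^{1/\alpha}$, so that $\E\cos(\theta D_k)=\exp(-(\theta\varsigma)^\alpha)$. We have $\int|f|^\alpha\ge\int_0^1t^{\alpha d}\,\rmd t\ge1/2$. We also use the inequality
\[
\big||a\pm a'|^\alpha-|a|^\alpha-|a'|^\alpha\big|\le2|aa'|^{\alpha/2},
\]
which is the Cauchy--Schwarz inequality for fractional Brownian motion of index $\alpha/2$. Writing a product of cosines as a sum, we obtain
\[
|\mathrm{Cov}(\cos\theta D_k,\cos\theta D_{k+l})|\le4(\theta\varsigma)^\alpha\int|f(t)f(t+l)|^{\alpha/2}\,\rmd t .
\]
The sum of these integrals over $l\in\Z$ is $\int_0^1(\sum_{l\ge0}|f(l+v)|^{\alpha/2})^2\,\rmd v$. Now $|f(t)|\le Ct^{d-r}$ for $t\ge r+1$, and $(r-d)\alpha/2\ge1+1/(4K)$. So the sum is at most $C\int_0^1(1+v^{\alpha d})\,\rmd v\le C$, and
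\[
\mathrm{Var}\,\hat\varphi(\theta)\le C(\theta\varsigma)^\alpha/n .
\]
By Markov's inequality, the median exceeds $M\varsigma$ with probability at most $2\P(|D_r|>M\varsigma)$. It is below $\varsigma/M$ with probability at most $2\P(|D_r|<\varsigma/M)$. Both bounds tend to zero uniformly as $M\to\infty$. Outside these events $\hat\theta\varsigma\in[1/M,2M]$, so $\hat\theta$ lies in a deterministic set whose size depends only on $M$. A union bound gives
\[
\hat\varphi(\theta)-\exp(-(\theta\varsigma)^\alpha)=O_P(n^{-1/2})\qquad\text{at }\theta=\hat\theta\text{ and }\theta=2\hat\theta .
\]
There the exponentials stay in a compact subset of $(0,1)$. Hence $\hat\alpha_n-\alpha=O_P(n^{-1/2})$. The bound on $\hat H_n$ follows from this and (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Since $\hat d_n$ is scale invariant, we may take $\sigma=\Delta=1$. Give each jump with $0<x<n$ the score $|y|\mu_d(v(x))$. The scores form a Poisson process, and the expected number of scores above $z$ is $nC_\alpha\bar\mu z^{-\alpha}$. Let $(x^\circ,y^\circ)$ be the jump with the largest score. This score can be written $(nC_\alpha\bar\mu/\mathcal E)^{1/\alpha}$ with $\mathcal E$ standard exponential. The variable $V=v(x^\circ)$ has density $\mu_d^\alpha/\bar\mu$, and $k(x^\circ)$ is uniform on $\{1,\dots,n\}$. These three variables and the sign of $y^\circ$ are independent. Put $k^\circ=x^\circ+2-\tau_V$, which equals $k(x^\circ)$ or $k(x^\circ)+1$.

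We first show that $\P(\hat k=k^\circ)\to1$. Consider the three variables
\[
|y^\circ|,\qquad|y^\circ|\,\big||g_d(V)|-|g_d(V+1)|\big|,\qquad\text{the gap between the two largest scores}.
\]
Each is $n^{1/\alpha}$ times an almost surely positive variable whose law does not depend on $n$. In the proof of Proposition~\ref{prop:tangent}, we may thus choose $\eta$ so small that $(x^\circ,y^\circ)$ is large with probability at least $1-\delta$. By $E_3$ and the definition of $\hat k$, the score of $(x^*,y^*)$ is then within $2M$ of the largest score. With probability tending to one, the gap and the second variable exceed $2M$. The first fact forces $x^*=x^\circ$, and the second then forces $\hat k=k^\circ$. Since $\delta$ is arbitrary, the claim follows.

Given $(x^\circ,y^\circ)$, the other jumps form a Poisson process with the original intensity outside the set $B$ of points with $0<x<n$ and a higher score. Complete them with a conditionally independent Poisson process on $B$. The completed process has the law of $\cN$ and is independent of $(x^\circ,y^\circ)$. Let $Z'$ be the LFSM that it drives. The set $B$ has intensity $\mathcal E$, so $O_P(1)$ points have been added. Their sizes are $O_P(n^{1/\alpha})$, and the inverses of their distances to $x^\circ$ are $O_P(1/n)$. They change the increments within distance $16$ of $x^\circ$ by $O_P(n^{1/\alpha+d-1})=O_P(n^{H-1})=o_P(1)$. Consequently
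\[
W_{j,\hat k-2}=y^\circ(2^j-\tau_V)^d+Z_j+o_P(1),\qquad Z_j=Z'(k^\circ-2+2^j)-Z'(k^\circ-2).
\]
By stationarity of the increments, $(Z_j)$ has the law of $(Z(2^j))$ and is independent of $(x^\circ,y^\circ)$. Therefore
\[
\tfrac12\log S_j=\log|y^\circ|+d\log(2^j-\tau_V)+\frac{Z_j}{y^\circ(2^j-\tau_V)^d}+o_P(n^{-1/\alpha}).
\]
By Lemma~\ref{lem:reg}, the map $(c,d,\tau)\mapsto(c+d\log(2^j-\tau))_j$ is injective and has an invertible derivative when $d\ne0$. Also $\tau_V\in(0,2)$ almost surely. With probability tending to one, the fit in (\ref{eq:reg}) is thus exact and is given by the inverse map. The gradient of the $d$-coordinate of this inverse is $(w_j(\tau))_j$, by (\ref{eq:w}), and does not depend on $c$. The delta method gives
\[
\hat d_n-d=\frac1{y^\circ}\sum_j\frac{w_j(\tau_V)Z_j}{(2^j-\tau_V)^d}+o_P(n^{-1/\alpha}).
\]
We conclude by using $n^{1/\alpha}/|y^\circ|=(\mathcal E/(C_\alpha\bar\mu))^{1/\alpha}\mu_d(V)$ and the symmetry of $Z$.
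\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Constants depend only on $(\alpha,H)$. Put $\bg_d(x)=(g_d(k-x))_{1\le k\le n}$. Let $\Pi=\{(x_i,\gamma_i)\}$ be a Poisson process on $\R\times(0,\infty)$ with Lebesgue intensity, and define
\begin{equation}\label{eq:Sigma}
a_\alpha(\gamma)=\sqrt2\,\{\Gamma(1-\alpha/2)\gamma\}^{-1/\alpha},\qquad
\Sigma=\sum_ia_\alpha(\gamma_i)^2\,\bg_d(x_i)\bg_d(x_i)^T .
\end{equation}
The series converges almost surely because $\bg_d\in L^\alpha$. The Laplace functional of $\Pi$ gives
\[
\E\exp(-\bc^T\Sigma\bc/2)=\exp\Big(-\int|\bc^T\bg_d|^\alpha\Big),\qquad\bc\in\R^n .
\]
So $P$ is the mixture over $\Pi$ of the Gaussian laws $\mathrm N(0,\Sigma)$. By Lemma~\ref{lem:inverse}, $\Sigma$ is almost surely invertible.

In the same way, $P'$ is the mixture of the laws $\mathrm N(0,\Sigma')$, where $\Sigma'$ is built from the same $\Pi$ with the vectors $a_\alpha(\gamma)\rho\,\bg_{d'(x)}(x)$. In case (i), $\rho=\rho(x)$. In case (ii), $d'=d$ and $\rho=a_{\alpha'}(\gamma)/a_\alpha(\gamma)$. Writing $a=a_\alpha(\gamma)$, the vector attached to the point $(x,\gamma)$ changes by
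\[
\bw(x,\gamma)=a(\rho-1)\,\bg_d(x)+a\rho\,\{\bg_{d'(x)}(x)-\bg_d(x)\}.
\]
Let $\bw_i=\bw(x_i,\gamma_i)$ and $\mathcal D^2=\sum_i\bw_i^T\Sigma^{-1}\bw_i$.

Let $U$ and $W$ be the matrices with columns $\Sigma^{-1/2}a_\alpha(\gamma_i)\bg_d(x_i)$ and $\Sigma^{-1/2}\bw_i$. Then $UU^T=\mathrm{Id}$, the Frobenius norm of $W$ is $\mathcal D$, and
\[
B:=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-\mathrm{Id}=UW^T+WU^T+WW^T .
\]
Hence $\|B\|_F\le2\mathcal D+\mathcal D^2$. If $\mathcal D\le1/5$, the eigenvalues of $B$ lie in $[-1/2,1/2]$. The Kullback divergence of $\mathrm N(0,\Sigma')$ from $\mathrm N(0,\Sigma)$ is then $\frac12\{\mathrm{tr}B-\log\det(\mathrm{Id}+B)\}\le\frac12\|B\|_F^2$. By Pinsker's inequality, the total variation distance between these two laws is in all cases at most $1\wedge5\mathcal D$. Averaging over $\Pi$ and applying the Mecke formula, we obtain
\begin{align*}
\TV(P,P')^2&\le25\,\E\sum_i1\wedge\bw_i^T\Sigma^{-1}\bw_i\\
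&=25\iint\E\big[1\wedge\bw^T(\Sigma+a^2\bg_d\bg_d^T)^{-1}\bw\big]\,\rmd\gamma\,\rmd x .
\end{align*}
We have $(\Sigma+a^2\bg_d\bg_d^T)^{-1}\preceq\Sigma^{-1}$ and $a^2\bg_d^T(\Sigma+a^2\bg_d\bg_d^T)^{-1}\bg_d\le1$. We split $\bw$ into its two terms and use Jensen's inequality, then Lemmas~\ref{lem:inverse} and~\ref{lem:dual}. With the function $m$ of Lemma~\ref{lem:dual}, this gives
\begin{equation}\label{eq:master}
\TV(P,P')^2\le C\iint\Big\{(\rho-1)^2\big(1\wedge a^2m(x)^2\big)+1\wedge\big(a^2\rho^2(d'-d)^2m(x)^2\big)\Big\}\,\rmd\gamma\,\rmd x .
\end{equation}
For $-1<\theta<2/\alpha-1$, a change of variable yields
\begin{equation}\label{eq:gammaint}
\int_0^\infty\gamma^\theta\,\big(1\wedge a_\alpha(\gamma)^2z^2\big)\,\rmd\gamma=C(\theta)\,z^{\alpha(1+\theta)},\qquad z\ge0 .
\end{equation}

In case (i), we use (\ref{eq:gammaint}) with $\theta=0$. The right-hand side of (\ref{eq:master}) is then at most $C(\epsilon_1^2+\epsilon_2^\alpha)$ times the integral of $m^\alpha$ over the given interval. By Lemma~\ref{lem:dual}, this integral is at most $C(N\wedge n)$.

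In case (ii), the second term in (\ref{eq:master}) vanishes. Fix $\theta>0$ so small that (\ref{eq:gammaint}) applies to $\pm\theta$ and that $\int m^{\alpha(1\pm\theta)}\le Cn$. The ratio $\rho$ is a smooth function of $\alpha'$, equal to one at $\alpha$, times $\gamma^{1/\alpha-1/\alpha'}$. For $\epsilon_0$ small enough, we thus have $(\rho-1)^2\le C(\alpha'-\alpha)^2(\gamma^\theta+\gamma^{-\theta})$. The result follows from (\ref{eq:master}) and (\ref{eq:gammaint}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Suppose that $\TV(P_0,P_1)\le1/3$ and $|\vartheta(P_0)-\vartheta(P_1)|\ge2cr_n$. Then the two error probabilities sum to at least $2/3$, which is the claim. We divide the data by $\sigma\Delta^H$, so that $P_0$ becomes the law $P$ of Proposition~\ref{prop:tv}. Let $\epsilon>0$ be small.

For (i), replace $d$ by $d'=d+\epsilon n^{-1/\alpha}$. This introduces the factor $\rho=\Delta^{d'-d}$, and $|\rho-1|\le\epsilon n^{-1/\alpha}\log n$. Proposition~\ref{prop:tv}(i) gives $\TV^2\le C(n^{1-2/\alpha}\log^2n+\epsilon^\alpha)$.

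For (ii), take $\alpha'=\alpha+\epsilon n^{-1/2}$, $H'=d+1/\alpha'$ and $\sigma'=\sigma\Delta^{H-H'}$. Then $\sigma'\to\sigma$, and $|H'-H|$ is of order $\epsilon n^{-1/2}$. Proposition~\ref{prop:tv}(ii) gives $\TV^2\le C\epsilon^2$.

For (iii), put $b=n^{-1/(\alpha s+1)}$. Let $\phi$ be smooth and supported in $[-1,1]$, with $0\le\phi\le\phi(0)=1$. Replace $H$ by $H+\epsilon b^s\phi((\cdot-u)/b)$, which satisfies Assumption~\ref{ass:model} for small $\epsilon$. Proposition~\ref{prop:tv}(i) applies with $N=2nb$, $\epsilon_1=\epsilon b^s\log n$ and $\epsilon_2=\epsilon b^s$. Since $nb^{1+\alpha s}=1$, it gives $\TV^2\le C(b^{(2-\alpha)s}\log^2n+\epsilon^\alpha)$.

In each case $\TV\le1/3$ for $\epsilon$ small and $n$ large.
\end{proof}

\section{Technical lemmas}

\begin{lem}\label{lem:gap}
Let $-K\le d<1/2$ and $0<v\le1$. Then $\mu_d(v)\ge1/2$. For integers $2\le i\le R$, we have $|g_d(v+i)|\le\mu_d(v)-c_R$, where $c_R=\min\{(R+1)^{-K},\frac32-\sqrt2\}$.
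\end{lem}

\begin{proof}
If $d\le0$, then $\mu_d(v)\ge v^d\ge1$ and
\[
|g_d(v+i)|=(v+i-1)^d-(v+i)^d\le v^d-(R+1)^{-K}.
\]
If $d>0$, then $g_d(v)+g_d(v+1)=(v+1)^d\ge1$. By concavity, $0\le g_d(v+i)\le2^d-1\le\sqrt2-1$.
\end{proof}

\begin{lem}\label{lem:reg}
There is an absolute constant $C$ with the following property. Let $(c,d,\tau)$ and $(c',d',\tau')$ belong to $\R^2\times[0,2]$, and suppose that
\[
|c+d\log(2^j-\tau)-c'-d'\log(2^j-\tau')|\le e,\qquad j=2,3,4 .
\]
Then $|d-d'|+|d|\,|\tau-\tau'|\le Ce$. Moreover, the vectors $(1)_j$, $(\log(2^j-\tau))_j$ and $(1/(2^j-\tau))_j$ are linearly independent.
\end{lem}

\begin{proof}
Put $p(\tau)=\log\frac{8-\tau}{4-\tau}$ and $q(\tau)=\log\frac{16-\tau}{8-\tau}$. The inequalities $1-1/t<\log t<t-1$ for $t>1$ give $(16-\tau)q>8>2(4-\tau)p$. Hence
\[
p'q-pq'=\frac{4\{(16-\tau)q-2(4-\tau)p\}}{(4-\tau)(8-\tau)(16-\tau)}>0\qquad\text{on }[0,2].
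\]
This proves the linear independence. It also shows that the derivative of $\varrho=p/q$ has a positive lower bound. The numbers $e_p=dp(\tau)-d'p(\tau')$ and $e_q=dq(\tau)-d'q(\tau')$ are at most $2e$ in modulus. The identities
\begin{align*}
d\,q(\tau)\{\varrho(\tau)-\varrho(\tau')\}&=e_p-\varrho(\tau')e_q,\\
(d-d')\,q(\tau')&=e_q-d\{q(\tau)-q(\tau')\}
\end{align*}
now bound $|d|\,|\tau-\tau'|$ and $|d-d'|$ in turn.
\end{proof}

In the remaining lemmas, $\alpha$, $H$ and $d=H-1/\alpha<1/2$ are fixed, and constants do not depend on $n$. For $0<|\lambda|\le\pi$, put
\[
\omega(\lambda)=|\lambda|\sum_{1\le l\le\pi/|\lambda|}l^d .
\]
Then $\omega(\lambda)\ge|\lambda|$, $\omega(\lambda)\ge c|\lambda|^{-d}$, and $\omega$ is square integrable. Functions $\psi$ on $(0,\infty)$ are extended by zero to $(-\infty,0]$. For $0<v\le1$, we set
\[
T_v\psi(\lambda)=\sum_{l\ge0}\{\psi(l+v)-\psi(l-1+v)\}\,\rme^{-\rmi l\lambda}.
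\]
Finally, we write $\psi_d(t)=t_+^d$.

\begin{lem}\label{lem:symbol}
\begin{enumerate}[(i)]
\item Let $0\le\eta<1/2-d$. Let $\psi\in C^2(0,\infty)$ satisfy $|\psi^{(j)}(t)|\le t^{d+\eta-j}$ for $t\ge1$ and $j=0,1,2$. Then
\[
|T_v\psi(\lambda)|\le C\,(|\psi(v)|+|\lambda|^{-\eta})\,\omega(\lambda).
\]
\item We have $|T_1\psi_d(\lambda)|\ge c\,\omega(\lambda)$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=\rme^{-\rmi\lambda}$ and $h=\pi/|\lambda|\ge1$.

(i) Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi_{(1)}=\psi\chi(\cdot/h)$ and $\psi_{(2)}=\psi-\psi_{(1)}$. We have $T_v\psi_{(1)}=(1-z)\sum_l\psi_{(1)}(l+v)z^l$. Hence
\[
|T_v\psi_{(1)}|\le|\lambda|\Big(|\psi(v)|+C\sum_{1\le l\le2h}l^{d+\eta}\Big)\le C(|\psi(v)|+h^\eta)\,\omega(\lambda).
\]
The coefficients of $(1-z)T_v\psi_{(2)}$ are second differences of $\psi_{(2)}$. The sum of their moduli is at most $\int_h^\infty|\psi_{(2)}''|\le Ch^{d+\eta-1}$. Hence $|T_v\psi_{(2)}|\le Ch^{d+\eta}\le Ch^\eta\omega(\lambda)$.

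(ii) If $d=0$, then $T_1\psi_d=1$ and $\omega\le\pi$. Otherwise we use the Laplace representations of the power function and sum a geometric series. This gives
\begin{align*}
T_1\psi_d(\lambda)&=\frac d{\Gamma(1-d)}\int_0^\infty\frac{(1-\rme^{-\theta})\,\theta^{-d-1}}{1-z\rme^{-\theta}}\,\rmd\theta&&\text{if }d>0,\\
T_1\psi_d(\lambda)&=\frac{1-z}{\Gamma(-d)}\int_0^\infty\frac{\rme^{-\theta}\,\theta^{-d-1}}{1-z\rme^{-\theta}}\,\rmd\theta&&\text{if }d<0 .
\end{align*}
For fixed $\lambda$, the numbers $1/(1-z\rme^{-\theta})$ all lie in one quadrant. So the modulus of each integral is at least $2^{-1/2}$ times the integral of the modulus. Also $|1-z\rme^{-\theta}|\le|\lambda|+\theta$. If $d>0$, keeping only $\theta\le1/h$ gives $|T_1\psi_d|\ge ch^d\ge c'\omega(\lambda)$. If $d<0$, keeping only $1/h\le\theta\le2$ gives
\[
|T_1\psi_d|\ge c|\lambda|\int_{1/h}^2\theta^{-d-2}\,\rmd\theta=c|\lambda|\int_{1/2}^ht^d\,\rmd t\ge\frac c2\,\omega(\lambda).\qedhere
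\]
\end{proof}

For $\bc,\bv\in\R^n$, we put $\hat{\bc}(\lambda)=\sum_kc_k\rme^{-\rmi k\lambda}$ and
\[
\|\bc\|_\omega^2=\int_{-\pi}^\pi|\hat{\bc}|^2\omega^2,\qquad
\cQ(\bv)=\sup_{\bc\neq0}\frac{(\bc^T\bv)^2}{\|\bc\|_\omega^2}.
\]

\begin{lem}\label{lem:inverse}
The matrix $\Sigma$ in (\ref{eq:Sigma}) is almost surely invertible, and
\[
\E[\bv^T\Sigma^{-1}\bv]\le C\cQ(\bv),\qquad\bv\in\R^n .
\]
\end{lem}

\begin{proof}
Let $\bc\in\R^n$ and $F(x)=\bc^T\bg_d(x)$. By Parseval's identity,
\begin{align*}
\sum_{j\in\Z}F(j-v)^2&=\frac1{2\pi}\int|\hat{\bc}|^2|T_v\psi_d|^2,\\
\sum_{j\in\Z}\{\partial_vF(j-v)\}^2&=\frac1{2\pi}\int|\hat{\bc}|^2|T_v\psi_d'|^2 .
\end{align*}
By Lemma~\ref{lem:symbol}, the first sum is at least $c\|\bc\|_\omega^2$ at $v=1$. By the same lemma with $\eta=0$, the second is at most $C\|\bc\|_\omega^2$ for $1/2\le v<1$. Let $\delta\le1/2$, and take any points $x_j\in[j-1,j-1+\delta]$. The Cauchy--Schwarz inequality gives
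\[
\sum_j\{F(x_j)-F(j-1)\}^2\le\delta\int_{1-\delta}^1\sum_j\{\partial_vF(j-v)\}^2\,\rmd v\le C\delta^2\|\bc\|_\omega^2 .
\]
We may therefore fix $\delta>0$ and $c_0>0$, independent of $n$, such that for all such points
\begin{equation}\label{eq:sampling}
\sum_j\{\bc^T\bg_d(x_j)\}^2\ge c_0\|\bc\|_\omega^2,\qquad\bc\in\R^n .
\end{equation}

Let $(x_j^*,\gamma_j^*)$ be the lowest point of $\Pi$ in the strip $[j-1,j-1+\delta]\times(0,\infty)$, and put $a_j=a_\alpha(\gamma_j^*)$. The $\gamma_j^*$ are exponential with rate $\delta$ and are independent of the sequence $(x_j^*)$. In particular $\E a_j^{-2}$ is a finite constant. Put $\Gamma_*=\sum_j\bg_d(x_j^*)\bg_d(x_j^*)^T$. This series converges because $|\bg_d(x)|=O(|x|^{d-1})$ as $x\to-\infty$. By (\ref{eq:sampling}), $\Gamma_*$ is invertible, and hence so is $\Sigma$. The coefficients $\phi_j=\bg_d(x_j^*)^T\Gamma_*^{-1}\bv$ satisfy
\[
\sum_j\phi_j\,\bg_d(x_j^*)=\bv,\qquad\sum_j\phi_j^2=\bv^T\Gamma_*^{-1}\bv\le\cQ(\bv)/c_0 .
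\]
For every $\bc$, the Cauchy--Schwarz inequality gives $(\bc^T\bv)^2\le(\sum_j\phi_j^2a_j^{-2})\,\bc^T\Sigma\bc$. Thus $\bv^T\Sigma^{-1}\bv\le\sum_j\phi_j^2a_j^{-2}$. The $\phi_j$ depend only on the positions $(x_j^*)$, so taking expectations completes the proof.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\eta=\min(H,1-H)/2$, and define
\[
m(x)=\begin{cases}(|x|/n)^{d+\eta-1},&x<-n,\\ 1+v(x)^{d-\eta},&-n\le x<n,\\ 0,&x\ge n.\end{cases}
\]
For all $x$ and all $d'$ with $|d'-d|\le\eta/2$,
\[
\cQ(\bg_d(x))\le Cm(x)^2,\qquad\cQ(\bg_{d'}(x)-\bg_d(x))\le C(d'-d)^2m(x)^2 .
\]
For every $p$ close enough to $\alpha$, the integral of $m^p$ is at most $Cn$ over $\R$, and at most $C$ over any interval of length one.
\end{lem}

\begin{proof}
We have $\alpha(d-\eta)>-1$ and $\alpha(d+\eta-1)<-1$, which gives the last assertion. The second inequality also shows that $d+\eta<1/2$.

Let $\psi$ be either $\psi_d$ or $(\psi_{d'}-\psi_d)/(d'-d)$. In both cases
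\[
|\psi^{(j)}(t)|\le Ct^{d-j}(t^\eta+t^{-\eta}),\qquad t>0,\ j=0,1,2 .
\]
We must show that $\bv=(\psi(k-x)-\psi(k-1-x))_{1\le k\le n}$ satisfies $\cQ(\bv)\le Cm(x)^2$. If $x\ge n$, then $\bv=0$. Otherwise, let $\tilde{\bv}\in\ell^2(\Z)$ be any extension of $\bv$, with Fourier transform $\mathcal F\tilde{\bv}$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ext}
\cQ(\bv)\le\int_{-\pi}^\pi|\mathcal F\tilde{\bv}|^2\,\omega^{-2}.
\end{equation}

If $-n\le x<n$, we extend $\bv$ by its defining formula. Then $|\mathcal F\tilde{\bv}|=|T_{v(x)}\psi|$. The bound follows from Lemma~\ref{lem:symbol}(i), since $2\eta<1$.

If $x<-n$, let $\chi$ be smooth, equal to $1$ on $[0,1]$ and supported in $[-1/2,2]$. Put
\[
\Psi(t)=\chi(t/n)\{\psi(t-x)-\psi(-x)\},\qquad\tilde v_k=\Psi(k)-\Psi(k-1).
\]
With $S=n|x|^{d+\eta-1}$, we have $|\Psi|\le CS$ and $|\Psi''|\le CS/n^2$. Let $\beta=\max(1+d,0)$, so that $\beta<3/2$. The two lower bounds on $\omega$ give
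\[
\lambda^2\omega(\lambda)^{-2}\le C|\lambda|^{2\beta}\le Cn^{-2\beta}(1+n^4\lambda^4).
\]
By (\ref{eq:ext}) and Parseval's identity,
\begin{align*}
\cQ(\bv)&\le Cn^{-2\beta}\sum_k\Big[\Psi(k)^2+n^4\{\Psi(k+1)-2\Psi(k)+\Psi(k-1)\}^2\Big]\\
&\le Cn^{1-2\beta}S^2\le Cn^{-1-2d}S^2=Cn^{2\eta-1}m(x)^2 .
\end{align*}
Since $2\eta<1$, this completes the proof.
\end{proof}

\end{document}
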